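# An Exact Chandrasekhar Limit in $f(R)$ Gravity and Constraints on the $R^2$ Model

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the maximal mass of white dwarfs in metric $f(R)$ gravity using the full nonlinear field equations. We prove that, if $f_R>0$ and $f_{RR}\ge0$, every static, spherically symmetric, asymptotically flat star with $0\le p\le\rho$ and $p\le K\rho^{4/3}$ is strictly lighter than the Chandrasekhar mass. No weak-field expansion is used, and the result holds for any range of the scalar field and any central density. The constant is optimal. A super-Chandrasekhar configuration of this kind must therefore contain a region with $f_R\le0$ or $f_{RR}<0$. For $f(R)=R+\alpha R^2$ and a degenerate electron gas we prove a stronger bound that depends explicitly on $\alpha$. We also derive the mass deficit in closed form to first order. With relativistic and Coulomb corrections included, this formula lowers the estimate based on a $1.35M_\odot$ white dwarf from $\alpha\lesssim10^{13}$ cm$^2$ to $\alpha\lesssim5\times10^{12}$ cm$^2$.

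## I. Introduction

Cosmic acceleration, both early and late, has motivated many extensions of General Relativity (GR). In $f(R)$ gravity it is produced by a nonlinear function of the curvature, which adds one scalar degree of freedom. The same scalar acts inside stars, so compact objects can test the theory. For neutron stars such tests are limited by the uncertain equation of state (EoS).

White dwarfs are simpler. The pressure of cold electrons never exceeds its ultrarelativistic value $K\rho^{4/3}$, and in Newtonian gravity this leads to the limit $M_{\rm Ch}=1.456M_\odot$ [1]. The Newtonian theory was made rigorous by Lieb and Yau [2], and a rigorous treatment of a pure Yukawa attraction has appeared recently [3].

Astashenok, Odintsov and Oikonomou [4] integrated polytropes in $R+\alpha R^2$ gravity, using an algebraic approximation for the scalar field. They found that the mass decreases, and estimated $\alpha\lesssim10^{13}$ cm$^2$. In Ref. [5] they extended the calculation to the Chandrasekhar EoS and to power-law models, and argued perturbatively that the decrease should be general. Staicova [6] solved the relativistic equations of the closely related minimal dilatonic gravity numerically and again found only sub-Chandrasekhar stars. On the other hand, super-Chandrasekhar masses have been reported for $\alpha<0$ [7], for models with higher powers of $R$ [8], and in a weak-field calculation with $\alpha>0$ [9].

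These studies concern particular models or approximations. The general inequalities known to us, such as those of Refs. [10, 11], bound the compactness rather than the mass. The sign of the effect is not obvious in the full theory: the scalar adds an attraction, but it also weakens the gravitational coupling to $G/f_R$ and stores energy outside the star.

In this work we prove $M<M_{\rm Ch}$ for all models with $f_R>0$ and $f_{RR}\ge0$. We first extract a comparison inequality from the Lane–Emden solution. We then show that the exact Einstein-frame equations satisfy its hypotheses once the mass and the pressure are suitably weighted. Finally we specialize to $R^2$ gravity. The exact results are Eqs. (21) and (26). Section VII and the resulting estimate of $\alpha$ are perturbative.

## II. The Lane–Emden Solution and a Comparison Inequality

We set $G=c=1$. A Newtonian polytrope $p=K\rho^{4/3}$ has $\rho=\rho_c\theta^3(\xi)$ and $r=a\xi$, where $a^2=K\rho_c^{-2/3}/\pi$ and

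$$\frac{d}{d\xi}\Big(\xi^2\frac{d\theta}{d\xi}\Big)=-\xi^2\theta^3,\qquad \theta(0)=1 .$$

If $\xi_1$ is the first zero of $\theta$, the mass is

$$M_{\rm Ch}=4\pi\,(K/\pi)^{3/2}\,\xi_1^2\,|d\theta/d\xi|_{\xi_1}. \tag{1}$$

For electrons $K=1.2435\times10^{15}\mu_e^{-4/3}$ in CGS units. All numerical values below refer to $\mu_e=2$.

Now take any $M>0$. By Eq. (1), a Lane–Emden profile of mass $M$ is in equilibrium for the constant $K(M/M_{\rm Ch})^{2/3}$. Let $x(\mu)$ be the radius enclosing the mass $\mu$ in this profile, and let $\rho_L(\mu)$ be the density there. The virial theorem gives

$$\int_0^M\frac{\mu\,d\mu}{x}=3K\Big(\frac{M}{M_{\rm Ch}}\Big)^{2/3}\int_0^M\rho_L^{1/3}d\mu . \tag{2}$$

We use $1/x$ as a multiplier. Let $\mu(r)$ be nondecreasing from $0$ to $M$, with $\hat\rho=\mu'/4\pi r^2$ positive at the center. A prime always denotes $d/dr$. Suppose that bounded functions $\hat p$, $\hat P$ and $k\geq0$, with $\hat P$ continuous and piecewise $C^1$, satisfy

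$$0\le\hat p\le\hat P,\qquad (4\pi r^4\hat P)'\le16\pi r^3\hat p-\mu\mu',\qquad \hat p\le k\hat\rho^{4/3}. \tag{3}$$

Put $x=x(\mu(r))$ and $\tau=r/x$. Since $x'=\mu'/4\pi x^2\rho_L$, we have

$$\Big(\frac{4\pi r^4\hat P}{x}\Big)'=\frac{(4\pi r^4\hat P)'}{x}-\frac{\tau^4\hat P}{\rho_L}\,\mu' . \tag{4}$$

With $s=\tau(\hat\rho/\rho_L)^{1/3}$, the conditions (3) and the inequality $4s-s^4\le3$ give

$$\Big(\frac{4\pi r^4\hat P}{x}\Big)'+\frac{\mu\mu'}{x}\le\frac{\hat p}{\hat\rho^{4/3}}\,(4s-s^4)\,\rho_L^{1/3}\mu'\le3k\,\rho_L^{1/3}\mu' .$$

Where $\hat\rho=0$ we have $\hat p=0$, and the outer inequality still holds. Integrate over the range in which $\mu<M$. The total derivative contributes zero at the center and a nonnegative amount at the other end. By Eq. (2),

$$K\Big(\frac{M}{M_{\rm Ch}}\Big)^{2/3}\le\frac{\int k\,\rho_L^{1/3}d\mu}{\int\rho_L^{1/3}d\mu}. \tag{5}$$

## III. Static Stars in $f(R)$ Gravity

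The action is $\frac1{16\pi}\int f(R)\sqrt{-g}\,d^4x$ plus that of a perfect fluid with total energy density $\rho$ and pressure $p$. We write

$$F=f_R,\qquad U=RF-f .$$

The trace of the field equations is

$$3\Box F=2f-RF-8\pi(\rho-3p). \tag{6}$$

We make three assumptions.

**(A)** The function $f$ is $C^2$, with $f(0)=0$ and $f_R(0)=1$. It satisfies $f_R>0$ and $f_{RR}\ge0$ for the values of $R$ that occur in the solution.

**(B)** The solution is static and spherically symmetric, with a regular center and no horizon. It is asymptotically flat, with $R=O(r^{-2})$ and $R'=O(r^{-3})$. The functions $p$, $F$ and $F'$ are continuous.

**(C)** The fluid occupies a bounded region, $\rho$ is piecewise continuous and positive at the center, and $0\le p\le\rho$.

Assumption (A) consists of the usual conditions against ghosts and the Dolgov–Kawasaki instability [12], and it includes GR. The decay in (B) is weaker than the exponential decay of a massive scalar. The density need not decrease outward, and the fluid need not be barotropic.

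The values of $R$, together with $0$, form an interval on which $f$ is convex. A convex function lies above its tangents, so $0=f(0)\ge f(R)-RF$ and $f(R)\ge R$. Also, $F>1$ requires $R>0$. Hence

$$U\ge0,\qquad\text{and}\qquad f>0\ \text{ wherever }F>1. \tag{7}$$

## IV. Scalar-Tensor Form of the Equations

We write the Einstein-frame metric $\tilde g_{\mu\nu}=Fg_{\mu\nu}$ as

$$d\tilde s^2=-e^{2\psi}dt^2+b^{-2}dr^2+r^2d\Omega^2,\qquad b^2=1-\frac{2m}{r},$$

and define

$$\chi=\tfrac12\ln F,\quad \tilde\rho=\frac{\rho}{F^2},\quad \tilde p=\frac{p}{F^2},\quad W=\frac{3b^2\chi'^2}{8\pi},\quad V=\frac{U}{16\pi F^2}.$$

The scalar field of Ref. [4] is $\phi=\sqrt3\chi$. The total energy density and radial pressure are

$$\epsilon=\tilde\rho+W+V,\qquad P=\tilde p+W-V,$$

and the tangential pressure is $P-2W$. The Einstein equations and the conservation law read

$$m'=4\pi r^2\epsilon,\qquad \psi'=\frac{m+4\pi r^3P}{r^2b^2}, \tag{8}$$

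$$P'=-(\epsilon+P)\psi'-\frac{4W}{r}. \tag{9}$$

Note that $\epsilon+P=\tilde\rho+\tilde p+2W\ge0$. The function $\sigma=e^\psi/b$ obeys $\sigma'/\sigma=4\pi r(\epsilon+P)/b^2\ge0$, and Eq. (6) becomes

$$\tilde\Box\chi=\frac{(\sigma r^2b^2\chi')'}{\sigma r^2}=\frac{2f-RF}{6F^2}-\frac{4\pi}{3}(\tilde\rho-3\tilde p). \tag{10}$$

Using $r$ as a global coordinate is no restriction. In terms of the proper distance $l$, with $b=dr/dl$, the Einstein equations give $d(be^{-\psi})/dl=-4\pi r(\epsilon+P)e^{-\psi}\le0$. Since $be^{-\psi}\to1$ at infinity, $b\ge e^\psi>0$ everywhere.

By (B), $W+V=O(r^{-4})$, and $M=m(\infty)$ is the gravitational mass in both frames. It includes the scalar energy outside the star. By (7) and (C), $m>0$ for $r>0$.

We need three properties of this system.

### A. The radial pressure is nonnegative

At large $r$ we have $m+4\pi r^3P>0$. There $P$ is nonincreasing by Eq. (9) and tends to zero, so it is nonnegative. Let $r_0$ be the smallest radius such that $P\ge0$ on $[r_0,\infty)$. If $r_0>0$, then $P(r_0)=0$ and $m(r_0)>0$, so $\psi'>0$ near $r_0$. Then $P$ is nonincreasing near $r_0$ and is nonnegative slightly inside it, a contradiction. Thus

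$$P\ge0,\qquad\text{that is,}\qquad V\le\tilde p+W. \tag{11}$$

Similar sign arguments are used in no-hair theorems and for gravastars [13].

### B. The compactness is bounded

A crude form of Andréasson's bound [14] is enough. We derive it by the method of Karageorgis and Stalker [15]. Put $u=2m/r$, $w=8\pi r^2P$ and

$$Q=5b+\frac{1+w}{b}=6b+\frac{u+w}{b}.$$

Equations (8) and (9) give

$$rQ'=\frac{16\pi r^2(P-2W-\epsilon)}{b}+\frac1{2b}\Big[4u-\frac{(u+w)^2}{b^2}\Big].$$

The first term is nonpositive, because $P-2W\le\tilde p\le\tilde\rho\le\epsilon$. Since $b^2+u=1$, we have $6b+2\sqrt u\le\sqrt{40}$. Therefore $Q>\sqrt{40}$ would imply $(u+w)/b>2\sqrt u$ and $Q'<0$. As $Q(0)=6$, it follows that $Q\le\sqrt{40}$ everywhere. By Eq. (11), $1/b\le Q$, so

$$b>1/7. \tag{12}$$

### C. The scalar field is controlled by the mass function

Define

$$S=\exp\Big(-\int_r^\infty\frac{m'\,dr}{rb^2}\Big),\qquad \nu=\int_r^\infty\frac{m\,dr}{r^2b^2}.$$

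From $b'/b=(m-rm')/r^2b^2$ we obtain $Sb=e^{-\nu}$.

Let $q=-\sigma r^2b^2\chi'$, and let $(r_1,r_2)$ be a maximal interval on which $\chi>0$. On it, Eq. (7) gives $2f-RF\ge-U$. Equations (10) and (11) then yield

$$q'\le\frac{4\pi}{3}\sigma r^2(\tilde\rho-3\tilde p+2V)\le\frac{4\pi}{3}\sigma r^2(\epsilon-2\tilde p)\le\frac13(\sigma m)'. \tag{13}$$

Either $r_1=0$, or $\chi(r_1)=0$ and $\chi'(r_1)\ge0$. In both cases $q(r_1)\le0$. Hence $q\le\sigma m/3$ on the interval, which means $-\chi'\le-\nu'/3$.

At $r_2$, finite or infinite, $\chi$ vanishes. Integrating inward gives $\chi\le\nu/3$. This inequality is trivial where $\chi\le0$, so everywhere

$$F\le(Sb)^{-2/3}. \tag{14}$$

## V. Exact Upper Limit on the Mass

The choice $\mu=m$, $\hat P=P$ in Eq. (5) would lose a factor $F^{2/3}$, which reflects the weakened gravitational coupling. Equation (14) lets us absorb this factor into weights. We take

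$$\mu=S^{2/3}m,\qquad \omega=S^{4/3}b^{1/3},\qquad \hat P=\omega P,\qquad \hat p=\omega\,(\tilde p-V)_+ , \tag{15}$$

where $(\cdot)_+$ denotes the positive part. Then $\mu(\infty)=M$, and differentiation gives

$$\mu'=S^{2/3}m'\,\frac{1+2b^2}{3b^2},\qquad \frac{\omega'}{\omega}=\frac{4\pi r^3\epsilon+m/3}{r^2b^2}. \tag{16}$$

We check the three conditions (3) in turn. The first follows from $P\ge0$ and $P\ge P-W=\tilde p-V$.

For the second, Eqs. (8), (9) and (16) give

$$(4\pi r^4\hat P)'=16\pi r^3\omega(\tilde p-V)-\frac{4\pi r^2\omega}{b^2}\Big[\epsilon m+\frac23Pm+4\pi r^3P^2\Big]. \tag{17}$$

The gradient energy $W$ has canceled from the first term, which is at most $16\pi r^3\hat p$. By Eq. (11), the subtracted term is at least

$$\frac{\omega\,mm'}{b^2}=\frac{3b^{1/3}}{1+2b^2}\,\mu\mu'\ge\mu\mu'. \tag{18}$$

In the last step we used Eq. (12). The function $3b^{1/3}-1-2b^2$ is concave, positive at $b=1/8$ and zero at $b=1$, so it is nonnegative between these points.

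For the third condition, the inequality of arithmetic and geometric means gives $1+2b^2\ge3b^{4/3}$. Therefore

$$\hat\rho\ge S^{2/3}b^{-2/3}\epsilon\ge S^{2/3}b^{-2/3}\rho/F^2 .$$

Define

$$K_*=\sup_{\rho>0}\frac{(p-U/16\pi)_+}{\rho^{4/3}}, \tag{19}$$

where the supremum is taken over the star and is assumed finite. Using Eq. (14),

$$\hat p\le K_*\,\omega F^{-2}\rho^{4/3}\le K_*\,S^{4/9}b^{11/9}F^{2/3}\hat\rho^{4/3}\le K_*\,b^{7/9}\hat\rho^{4/3}. \tag{20}$$

Thus Eq. (5) applies with $k=K_*b^{7/9}$. It forces $K_*>0$, because $M>0$. Since $b<1$ for $r>0$, we reach the main result.

> **Theorem 1.** Every solution satisfying (A)–(C) obeys
> $$M<\Big(\frac{K_*}{K}\Big)^{3/2}M_{\rm Ch}. \tag{21}$$
> In particular, if $p\le K\rho^{4/3}$ throughout the star, then $M<M_{\rm Ch}$.

The theorem covers the $n=3$ polytrope and the Chandrasekhar EoS. It also covers lattice corrections, electron capture and a layered composition with $\mu_e\geq2$, since these only lower the pressure at a given density. It applies to stable and unstable equilibria alike.

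The constant cannot be lowered. GR satisfies (A), and its $n=3$ polytropes tend to the Lane–Emden solution as $\rho_c\to0$, so their masses tend to $M_{\rm Ch}$. For this EoS, therefore, no model in the class raises the supremum of the mass above its GR value.

Conversely, a solution satisfying (B) and (C), with $p\le K\rho^{4/3}$ and $M\ge M_{\rm Ch}$, must have $f_R\le0$ or $f_{RR}<0$ somewhere. This applies to any exact counterpart of the massive configurations of Refs. [7, 8]. The super-Chandrasekhar branch of Ref. [9] has $\alpha>0$, but it was obtained by prescribing the central curvature instead of imposing decay at infinity. It cannot represent asymptotically flat solutions of $R+\alpha R^2$ gravity, because (A) holds automatically for these, as we show next.

## VI. The Mass Limit in $R^2$ Gravity

For $f=R+\alpha R^2$ with $\alpha>0$ we have $U=\alpha R^2$, so a lower bound on the curvature strengthens Eq. (21). Consider a ball of ions and ideal degenerate electrons with Fermi momentum $y\,m_ec$. The ion mass density, the pressure and the specific enthalpy are

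$$\rho_0=By^3,\qquad p=K\rho_0^{4/3}\kappa(y),\qquad h=\frac{\rho+p}{\rho_0}=1+4\beta_0\sqrt{1+y^2},$$

$$\kappa(y)=\frac4{y^4}\int_0^y\frac{z^4\,dz}{\sqrt{1+z^2}}<1 .$$

Here $B=1.948\times10^6$ g/cm$^3$ and $\beta_0=KB^{1/3}=6.86\times10^{-5}$. We put

$$\ell^2=\frac{KB^{-2/3}}{\pi}=1.509\times10^{17}\ {\rm cm}^2,\qquad \bar\alpha=\frac{\alpha}{\ell^2}.$$

Assume $y\le y_m\le60$, which allows densities up to about neutron drip. Then

$$\rho-3p\ge\rho_0,\qquad h\Big(\rho+\frac32p\Big)\le h\Big(h+\frac{\beta_0y}{2}\Big)\rho_0\le\frac{25}{24}\rho_0. \tag{22}$$

Equation (6) reads $6\alpha\Box R=R-8\pi(\rho-3p)$. It excludes a negative minimum of $R$ whenever $\rho\geq3p$. Hence $R\ge0$ and $F\ge1$, and (A) holds.

Inside the star, hydrostatic equilibrium gives $\ln h=\chi-\psi+{\rm const}$. The Einstein equations give $\tilde\Box\psi=4\pi(\tilde\rho+3\tilde p-2V)$. Together with Eq. (10), these imply

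$$3F^2\,\tilde\Box\ln F\le R-8\pi\rho_0,\qquad 3F^2\,\tilde\Box\ln h\ge-16\pi\Big(\rho+\frac32p\Big). \tag{23}$$

The function $\rho_0(h)$ is convex, because its slope $3y\sqrt{1+y^2}/4\pi\ell^2$ increases with $y$. Fix $y_1>0$ and let $L(h)\le\rho_0(h)$ be the tangent at $y_1$. Set

$$\eta=\Big(1+25\bar\alpha y_1\sqrt{1+y_1^2}\Big)^{-1},\qquad \zeta=16\pi\alpha\eta\frac{dL}{dh}=\frac{12}{25}(1-\eta).$$

Suppose that $R-8\pi\eta L(h)$ is negative somewhere in the star. On the surface $L\le0\le R$, so the minimum is attained in the interior. Up to a positive factor and an additive constant this function is $F-\zeta h$. At the minimum, therefore, $F'=\zeta h'$ and

$$0\le\tilde\Box(F-\zeta h)=F\,\tilde\Box\ln F-\zeta h\,\tilde\Box\ln h+b^2F'^2\Big(\frac1F-\frac1{\zeta h}\Big).$$

The last term is nonpositive, since $\zeta h<1\le F$. Equations (22) and (23) now give

$$0\le F(R-8\pi\rho_0)+8\pi(1-\eta)\rho_0 . \tag{24}$$

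Since $F\ge1$, this means $R\ge8\pi\eta\rho_0\ge8\pi\eta L$, a contradiction. Thus $R\ge8\pi\eta L(h)$ throughout the star. Choosing $y_1$ equal to the local value of $y$, we obtain

$$R\ge\frac{8\pi\rho_0}{1+25\bar\alpha y\sqrt{1+y^2}}. \tag{25}$$

We insert this into Eqs. (19) and (21) and use $\rho\ge\rho_0$.

> **Theorem 2.** In $R+\alpha R^2$ gravity with $\alpha>0$, every ideal white dwarf satisfying (B) and $y\le y_m\le60$ obeys
> $$\Big(\frac{M}{M_{\rm Ch}}\Big)^{2/3}<\max_{0\le y\le y_m}\Bigg[\kappa(y)-\frac{4\bar\alpha y^2}{\big(1+25\bar\alpha y\sqrt{1+y^2}\big)^2}\Bigg]. \tag{26}$$

For example, take $\alpha=10^{13}$ cm$^2$ and $y_m=40$. The latter corresponds to $1.2\times10^{11}$ g/cm$^3$, about three times the electron capture threshold of carbon. The maximum is $0.972$, near $y=8.6$, so $M<1.40M_\odot$. This is below the GR maximum of about $1.42M_\odot$ [6, 16].

The bound (26) is not sharp. It discards the gradient energy of the scalar, and so loses strength when $\bar\alpha y_m^2$ is large.

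## VII. Perturbative Analysis of the Mass Deficit

Equation (4) also gives the leading coefficients of the deficit. Take $\mu=m$ and $\hat P=P$. Integrating with the help of Eqs. (8) and (9), we find the exact identity

$$\int\Gamma\,\frac{m\,dm}{x}=\int\Big[\frac{4\tau(P-W)}{\epsilon}-\frac{\tau^4P}{\rho_L}\Big]dm, \tag{27}$$

$$\Gamma=\frac1{b^2}\Big(1+\frac P\epsilon\Big)\Big(1+\frac{4\pi r^3P}{m}\Big).$$

We expand it around the Lane–Emden solution to first order in $\beta=p_c/\rho_c$, in $\alpha/a^2$, and in the deviation of the EoS from a polytrope. For $W=0$ and $P=K\epsilon^{4/3}$ the bracket equals $K\rho_L^{1/3}(4s-s^4)$, which is stationary at $s=1$. The change of the profile therefore drops out, as in the classical energy method [16].

To this order $R=8\pi\rho$ and $V=4\pi\alpha\rho^2$. The gradient energy and $F-1$ contribute only at second order. Using Eq. (2),

$$\Big(\frac{M}{M_{\rm Ch}}\Big)^{2/3}=\frac{\int(p-4\pi\alpha\rho^2)\,r^2dr}{K\int\rho^{4/3}r^2dr}-\frac{\int(\Gamma-1)\,m\,dm/r}{\int m\,dm/r}. \tag{28}$$

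Define $I_n=\int_0^{\xi_1}\theta^n\xi^2d\xi$, $J=\int_0^{\xi_1}\theta^7\xi^4d\xi$ and $v=-\xi^2d\theta/d\xi$. Then

$$\Gamma-1=\beta\Big(\theta+\frac{\xi^3\theta^4}{v}+\frac{8v}{\xi}\Big).$$

The measure $m\,dm/r$ is proportional to $v\theta^3\xi\,d\xi$, whose integral is $3I_4/4$. Integration by parts shows that the three terms contribute $3I_5/5$, $J$ and $12I_5/5+2J$. The last term of Eq. (28) is thus $4\beta(I_5+J)/I_4$. The trapezoidal rule applied to the standard table of $\theta$ gives

$$I_2=4.327,\quad I_4=1.181,\quad I_5=0.788,\quad I_6=0.571,\quad J=0.756 .$$

For the polytrope we obtain

$$\frac{M}{M_{\rm Ch}}=1-\frac{6(I_5+J)}{I_4}\beta-\frac{6I_6}{I_4}\frac{\alpha}{a^2}=1-7.84\,\beta-2.90\,\frac{\alpha}{a^2}. \tag{29}$$

Table I compares this formula with the integrations published in Ref. [4]. No parameter is fitted. The expansion fails only for the last entry, where $\alpha/a^2\approx0.1$.

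| $\alpha$ ($10^{12}$ cm$^2$) | 0 | 1 | 5 | 10 | 50 |
|---|---|---|---|---|---|
| $\rho_c=10^9$ g/cm$^3$, Eq. (29) | 1.450 | 1.448 | 1.441 | 1.432 | 1.360 |
| $\rho_c=10^9$ g/cm$^3$, Ref. [4] | 1.450 | 1.448 | 1.441 | 1.432 | 1.366 |
| $\rho_c=10^{10}$ g/cm$^3$, Eq. (29) | 1.442 | 1.434 | 1.401 | 1.359 | 1.026 |
| $\rho_c=10^{10}$ g/cm$^3$, Ref. [4] | 1.443 | 1.435 | 1.403 | 1.365 | 1.142 |

*Table I. Masses of $n=3$ polytropes in units of $M_\odot$.*

For relativistic electrons in an ion lattice, to first order,

$$p=K\rho^{4/3}\big(1-C-y^{-2}-4p/\rho\big).$$

The last term accounts for the electron energy contained in $\rho$. The Coulomb correction is $C=0.0141$ for carbon and $C=0.0174$ for oxygen [17]. With $y=y_c\theta$ and $\beta=\beta_0y_c$, Eq. (28) becomes

$$\Big(\frac{M}{M_{\rm Ch}}\Big)^{2/3}=1-C-\frac{A_1}{y_c^2}-A_2\beta_0y_c-A_3\bar\alpha y_c^2, \tag{30}$$

$$A_1=\frac{I_2}{I_4}=3.66,\qquad A_2=\frac{4(2I_5+J)}{I_4}=7.90,\qquad A_3=\frac{4I_6}{I_4}=1.93 .$$

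At $\alpha=0$ the mass peaks at $\rho_c=2.6\times10^{10}$ g/cm$^3$, the known onset of the GR instability [16]. If instead the relativistic and Coulomb terms are dropped, the peak is at $y_c^4=A_1/A_3\bar\alpha$, and

$$\frac{M_{\max}}{M_{\rm Ch}}\simeq1-\frac{6\sqrt{I_2I_6}}{I_4}\frac{\sqrt\alpha}{\ell}=1-7.98\,\frac{\sqrt\alpha}{\ell}. \tag{31}$$

The deficit is linear in $\alpha$ at fixed density, but in this regime the deficit of the maximal mass grows as $\sqrt\alpha$.

Reference [6] provides a check on the truncation error. Its model has the same weak-field limit, with scalar range $\lambda=\sqrt{6\alpha}$. It omits the electron energy from $\rho$, which replaces $A_2$ by $5.23$. Equation (30) then gives $M_{\max}=1.424M_\odot$ for $\lambda=0$ and $1.327M_\odot$ for $\lambda=100$ km. The published values are $1.425M_\odot$ and $1.346M_\odot$. At $\alpha=1.7\times10^{13}$ cm$^2$, the first-order formula thus overestimates the deficit by about 17%.

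## VIII. Concluding Remarks

Numerical work on particular models [4–6] indicated that $f(R)$ gravity keeps white dwarfs below the Chandrasekhar mass. We have proved this in the full nonlinear theory, for every model satisfying (A) and every fluid with $0\le p\le\min(\rho,K\rho^{4/3})$. Within this class, no choice of $f$ produces a cold, static super-Chandrasekhar white dwarf. Rotation, magnetic support and backgrounds of nonzero curvature lie outside the theorem.

For $R^2$ gravity we can also revisit the limit on $\alpha$. References [4, 5] used the white dwarf J1329+2549, with $M\approx1.35M_\odot$ [18]. Requiring the maximum of Eq. (30) to reach this mass gives $\alpha<9.5\times10^{12}$ cm$^2$ for an ideal gas, close to their estimate. The Coulomb correction, however, already takes up about a third of the allowed deficit. Including it gives $3.7\times10^{12}$ cm$^2$ for carbon and $2.7\times10^{12}$ cm$^2$ for oxygen. The truncation error found above corresponds to roughly 40% in $\alpha$. Allowing for it, we estimate

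$$\alpha\lesssim5\times10^{12}\ {\rm cm}^2,\qquad \lambda\lesssim55\ {\rm km}.$$

This estimate does not have the status of Theorems 1 and 2. Like the earlier one, it relies on a mass inferred from photometry through a standard mass–radius relation, and a dynamical mass would be needed to remove that dependence. Laboratory tests of the inverse-square law also constrain the unscreened model much more strongly (see Ref. [6]). Theorem 1 is independent of these issues, and it applies equally to models in which the range of the scalar depends on the density.
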